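\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gp}{\Gamma_{\pp}}
\DeclareMathOperator{\Cam}{Cam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Five Views and Nine Points]{Five Views and Nine Points:\\ A Local-to-Global Principle for the Pinhole Camera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When do $m$ images of $n$ points come from one scene, if neither the scene nor the cameras are known? For images with no three points on a line and no six on a conic, we prove that the data can be reconstructed with arbitrarily small error if and only if every five views of every nine points can. Both numbers are optimal, over the real and over the complex numbers. This determines the ideal of the image variety for all $m$ and $n$ from the single case $(5,9)$, up to a radical and an explicit saturation. We also prove a local-to-global theorem for exact reconstruction with no genericity hypothesis. It holds for real pinhole cameras and for every algebraic family of complex linear cameras in any dimension. In particular, the existence of a reconstruction can be decided in polynomial time for any number of views.
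\end{abstract}

\maketitle

\section{Introduction}

A pinhole camera is a $3\times 4$ matrix $A$ of rank three. It takes each world point $q\in\PP^3$, other than its \emph{center} $\ker A$, to the image point $Aq\in\PP^2$. We write $Aq\sim p$ when $Aq$ is a nonzero multiple of $p$. The ground field $K$ is $\RR$ or $\CC$.

Suppose we are given an $m\times n$ array $\pp=(p_{ij})$ of points of $\PP^2$, whose rows we call \emph{images} or \emph{views}. A \emph{reconstruction} of $\pp$ consists of cameras $A_1,\dots,A_m$ and world points $q_1,\dots,q_n$ such that
\begin{equation}\label{eq:rec}
A_iq_j\sim p_{ij}\qquad\text{for all } i,j.
\end{equation}

\begin{definition}
An array is \textbf{consistent} if it is a limit of arrays that have a reconstruction over $K$.
\end{definition}

Over $\RR$, consistency says that the infimum of the reprojection error in bundle adjustment is zero. Over $\CC$, the consistent arrays form an irreducible variety $\Gp^{m,n}\subset(\PP^2)^{mn}$, the \emph{image variety}. This is the bottom node in the atlas of Agarwal, Duff, Lieblich and Thomas~\cite{ADLT}, reached by eliminating both the cameras and the world points. Its vanishing ideal $I_\pp^{m,n}$ contains every polynomial constraint that can be tested on images alone.

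The aim of this paper is to show that such questions are decided by subarrays whose size does not depend on $m$ or $n$. Our model is Menger's theorem that a metric space embeds in $\RR^d$ as soon as every $d+3$ of its points do~\cite{Men}.

\subsection{Computer Vision and the Image Variety}

The ideals determined in~\cite{ADLT} are those in which the cameras are either known or kept as variables. Much less is known once the cameras are eliminated.

For two views, Agarwal, Lee, Sturmfels and Thomas~\cite{ALST} decide when a fundamental matrix exists, reducing that question to nine point pairs. Lee~\cite{Lee} relates it to the existence of a reconstruction. For six points, each view imposes one linear condition on five invariants of the scene~\cite{Quan,SZHT}. These two cases are exchanged by Carlsson--Weinshall duality~\cite{CW}. Recently, Alstad, Duff and Katzman~\cite{ADK} determined the image variety of three cameras $\PP^2\dashrightarrow\PP^1$. They ask for its equations in the case of two or three pinhole cameras.

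The closest local-to-global result in vision is due to Br{\aa}telund and Rydell~\cite{BR}: a complete set of \emph{given} fundamental matrices is compatible if it is compatible on every four views. Image points, however, need not determine fundamental matrices. A subarray can have several reconstructions, or infinitely many, however large it is~\cite{HK,Bra}. Different subarrays may then be explained by different scenes, and this is the difficulty we have to overcome. Without point correspondences, agreement on small sets of views is known to be insufficient~\cite{BGHT}.

On the algebraic side, Draisma, Eggermont, Farooq and Meier~\cite{DEFM} prove that a large class of polynomially parametrized varieties are cut out by finitely many equations up to symmetry. The imaging map is only rational, with a base locus that couples $i$ and $j$, and the corresponding statement for $\Gp^{m,n}$ is false (Example~\ref{ex:girth}). Some hypothesis on the images is therefore necessary.

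\subsection{The Bottom of the Atlas}

An image is in \emph{general position} if its points are distinct, no three lie on a line, and no six lie on a conic. An array is in general position if each of its images is. The \textbf{main result} of this paper is the following.

\begin{theorem}\label{thm:main}
A real or complex array in general position is consistent if and only if every subarray with at most $5$ views and at most $9$ points is consistent. Neither bound can be lowered, even if the other is removed.
\end{theorem}

The hypothesis concerns one image at a time and says nothing about how the images are related. It allows coincident and collinear centers, planar scenes, and critical configurations with infinitely many reconstructions.

\begin{corollary}\label{cor:ideal}
Let $m\ge5$ and $n\ge9$. Let $s$ be the product of the determinants that test whether three points of an image are collinear or six lie on a conic. Let $\mathfrak a\subset\CC[\pp]$ be generated by the copies of $I_\pp^{5,9}$ belonging to all $5\times9$ subarrays. Then
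\[
I_\pp^{m,n}=\sqrt{\mathfrak a}:s^\infty .
\]
\end{corollary}

Thus a single finite list of constraints serves for all $m$ and $n$. We do not compute generators of $I_\pp^{5,9}$.

Two further results go beyond general position, with constants that we do not optimize. Theorem~\ref{thm:exact} says that the existence of an exact reconstruction is decided by subarrays of bounded size, with \emph{no} hypothesis on the data. It yields a polynomial-time test for any number of views, and over $\CC$ it covers the Euclidean, calibrated and matrix-product models proposed in~\cite{ADLT}. Theorem~\ref{thm:closure} gives bounded equations for $\Gp^{m,n}$ wherever each image has distinct points, fewer than half of them collinear.

Section~\ref{sec:tools} collects tools. Sections~\ref{sec:views} and~\ref{sec:points} prove the bounds $5$ and $9$, and Section~\ref{sec:sharp} shows that they are optimal. Section~\ref{sec:beyond} treats arbitrary data, and we end with open problems.

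\subsection{Notation}

We put $[n]=\{1,\dots,n\}$. A point of projective space is regarded as a line through the origin, and the same symbol denotes a vector spanning it. Thus $Aq\in p$ means that $Aq\sim p$ or $Aq=0$. The center of $A_i$ is $c_i$, and the \emph{ray} of $p_{ij}$ is the line $A_i^{-1}(p_{ij})\subset\PP^3$. The skew-symmetric matrix of the cross product with $e$ is $[e]_\times$.

A \emph{homography} is an element of $\mathrm{PGL}_3(K)$. Applying one to an image does not affect any of our questions about pinhole cameras. Images $i$ and $i'$ \emph{agree} on $J\subset[n]$ if $p_{ij}=p_{i'j}$ for all $j\in J$. They \emph{match} on $J$ if they agree there after a homography.

\section{Tools}\label{sec:tools}

\subsection{Weak Reconstructions}

A sequence of reconstructions can degenerate in many ways while its images converge. We first show that, under a mild hypothesis, the only degeneration we need is a center running into a world point.

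\begin{definition}
A \emph{scene} is a tuple of distinct points $q_1,\dots,q_n\in\PP^3$. It \emph{fits} image $i$ if some camera $A_i$ satisfies $A_iq_j\in p_{ij}$ for all $j$. A \emph{weak reconstruction} is a scene that fits every image, together with such cameras.
\end{definition}

\begin{remark}\label{rem:distinct}
Suppose each image has distinct points, $A_iq_j\in p_{ij}$ for all $i,j$, and two of the centers differ. Then the $q_j$ are automatically distinct. Indeed, if $q_j=q_k$, a camera centered elsewhere would give $p_{ij}=p_{ik}$.
\end{remark}

Consider the following condition, which holds in general position when $n\ge5$:
\begin{equation}\tag{$*$}\label{eq:star}
\text{in each image the points are distinct, and every line contains fewer than $n/2$ of them.}
\end{equation}

\begin{proposition}\label{prop:weak}
An array with a weak reconstruction is consistent. The converse holds under~\eqref{eq:star}.
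\end{proposition}

\begin{proof}
In a weak reconstruction, each $A_i$ annihilates at most one $q_j$. If it does, replace it by $A_i+\varepsilon B_i$ with $B_iq_j\sim p_{ij}$, and let $\varepsilon\to0$. This proves the first claim.

For the converse we may assume $m\ge2$, and \eqref{eq:star} forces $n\ge5$. Take a sequence of reconstructions whose images tend to $\pp$. After perturbing, each has $c_1\ne c_2$ and no four coplanar world points. By Forster's lemma~\cite{For}, we can then choose world coordinates and unit vectors $q_j$ with
\begin{equation}\label{eq:iso}
\textstyle\sum_j q_jq_j^*=\frac n4 I .
\end{equation}
(Over either field, minimize $\sum_j\log\|gq_j\|$ over $g\in\mathrm{SL}_4(K)$.) Scale the $A_i$ to have norm one and pass to a convergent subsequence. The limit satisfies \eqref{eq:iso} and $A_iq_j\in p_{ij}$. Pairing \eqref{eq:iso} with an orthogonal projection shows that a $k$-dimensional subspace contains at most $kn/4$ of the $q_j$. By \eqref{eq:star}, a limit $A_i$ of rank one would annihilate at least $n-1>3n/4$ of them, and one of rank two would annihilate more than $n/2$. So every limit $A_i$ has rank three.

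After a fixed change of coordinates, the cameras in the sequence can therefore be written as $R_i(I\mid -x_i)$, where the $R_i$ have invertible limits. Translating and dilating the world changes neither the $R_i$ nor the images. So we may arrange that $x_1=0$ and $\max_i\|x_i\|=1$. Pass to a subsequence along which the $x_i$ and the new points $q_j\in\PP^3$ converge. The limit has two distinct centers, so it is a weak reconstruction by Remark~\ref{rem:distinct}.
\end{proof}

\subsection{One View}

\emph{From here to the end of Section~\ref{sec:sharp}, all images are in general position.}

If a scene fits an image, then no three of its points are collinear. Moreover, a plane containing four of its points misses the center, since otherwise three of them would have collinear images. We will also use repeatedly that a $3\times3$ matrix $R$ with $Rp\in p$ for four points $p$ of an image is scalar.

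A scene is \emph{flat} if all but at most one of its points are coplanar. For a scene $S=(q_j)$ and an image $p=(p_j)$, consider the vector space
\[
\Cam(S,p)=\{A\in K^{3\times4}: Aq_j\in p_j\text{ for all }j\}.
\]
The next lemma is a form of the twisted cubic ambiguity in resectioning~\cite[Ch.~22]{HZ}.

\begin{lemma}\label{lem:cam}
Let $S$ be a scene of $n\ge5$ points that is not flat and has no three collinear points. Then every nonzero element of $\Cam(S,p)$ has rank three. If $n\ge6$, then $\dim\Cam(S,p)\le1$.
\end{lemma}

\begin{proof}
We may work over $\CC$. An element of rank one would annihilate $n-1$ of the points, making them coplanar. An element of rank two would annihilate $n-2$, making them collinear.

Two independent elements would thus span a pencil of constant rank three. By Kronecker's normal form~\cite[Ch.~XII]{Gan}, they are $A=(I\mid0)$ and $B=(0\mid I)$ in suitable coordinates. The vectors $Aq$ and $Bq$ are dependent only if $q=(s^3,s^2t,st^2,t^3)$, and then they span the line of $(s^2,st,t^2)$. So all the $p_j$ would lie on a conic.
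\end{proof}

Five points impose ten linear conditions on $A$. Hence five world points with no four coplanar fit every image, and every array with $n\le5$ has a weak reconstruction.

The following is the familiar ``plane plus parallax'' construction (cf.~\cite{RC}).

\begin{lemma}\label{lem:plane}
Let $n\ge6$ and $P=[n]\setminus\{j,l\}$, where $j\ne l$. There is a weak reconstruction in which the points indexed by $P$ are coplanar if and only if, after homographies, all images agree on $P$ and the lines $\ell_i=\overline{p_{ij}p_{il}}$ have a common point.
\end{lemma}

\begin{proof}
Given such a weak reconstruction, the plane misses all centers. So we may choose coordinates with $A_i=(I\mid t_i)$ for all $i$ and $q_k=(p_{1k},0)$ for $k\in P$. The line $\overline{q_jq_l}$ contains a point $(o,0)$, and $o$ lies on every $\ell_i$.

Conversely, let $o$ be a common point. Put $q_k=(p_{1k},0)$ for $k\in P$, $q_j=(0,1)$ and $q_l=(o,1)$. Write $o=y_i-x_i$ with $x_i\in p_{ij}$ and $y_i\in p_{il}$, and take $A_i=(I\mid x_i)$.
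\end{proof}

\subsection{Two Views}

For two images $p,p'$ and $J\subset[n]$, let
\[
N_J=\{F\in K^{3\times3}:p_j^\top Fp'_j=0\text{ for all }j\in J\},\qquad N=N_{[n]} .
\]
For images $i,i'$ of an array we write $N^{ii'}$.

We recall some standard facts~\cite[Ch.~9]{HZ}. Let $A,A'$ be cameras with distinct centers. The quadratic forms
\[
Q_G(q)=(Aq)^\top G(A'q),\qquad G\in K^{3\times3},
\]
are exactly those that vanish at both centers. The kernel of $G\mapsto Q_G$ is spanned by the \emph{fundamental matrix} $F$. It has rank two, its right kernel is the image under $A'$ of the center of $A$, and it determines the two cameras up to scale and a change of world coordinates. The cameras $(I\mid0)$ and $(I\mid e)$ have $F=[e]_\times$.

The rays of $p_j$ and $p_j'$ meet if and only if $p_j^\top Fp_j'=0$. They then meet in a single point, unless $p_j^\top F=0$ and $Fp_j'=0$. In that case both rays equal the \emph{baseline} joining the centers, and we call $j$ a \emph{baseline index} of $F$. Since image points are distinct, $F$ has at most one baseline index. So $F$ determines a scene up to coordinates, except that one point may be free to slide along the baseline.

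\begin{lemma}\label{lem:two}
Let $p,p'$ be images of $n\ge7$ points.
\begin{enumerate}
\item[(a)] $N$ contains no matrix of rank one, even over $\CC$.
\item[(b)] If $|J|=7$, then $\dim N_J\le3$. There is a scene $g=(g_j)_{j\in J}$ with no four coplanar points, depending only on $p$, that fits $p'|_J$ whenever $\dim N_J=3$.
\item[(c)] If the images agree on six indices, then $N$ consists of the $[e]_\times$ such that $e\in\overline{p_jp_j'}$ whenever $p_j\ne p_j'$. If also $\dim N=3$, they agree everywhere.
\item[(d)] No two independent matrices in $N$ have a common right kernel vector, or a common left kernel vector.
\item[(e)] Suppose that $\dim N=2$ and every matrix in $N$ is singular. After a homography of $p'$, there is a line $\ell$ with $N=\{[e]_\times:e\in\ell\}$. Then $p_j=p'_j$ whenever $p_j\notin\ell$, so the images agree on at least $n-2$ indices.
\end{enumerate}
\end{lemma}

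\begin{proof}
(a) If $ab^\top\in N$, then every $j$ has $a^\top p_j=0$ or $b^\top p_j'=0$. Each alternative holds for at most two indices.

(b) Let $g$ be the Gale dual of $p|_J$. That is, the $g_j$ span $K^4$, and the linear relations among the $p_j$, $j\in J$, are the vectors $(\lambda(g_j))_j$ for linear forms $\lambda$. Any four of the $g_j$ are independent, because any three of the $p_j$ are. Now $\sum_{j\in J} t_jp_j'p_j^\top=0$ holds if and only if there is a matrix $A$, necessarily unique, with $Ag_j=t_jp_j'$ for all $j\in J$. Hence $\dim N_J=2+\dim\Cam(g,p'|_J)$, and Lemma~\ref{lem:cam} applies.

(c) The quadratic form $x^\top Fx$ vanishes at six points not on a conic, so $F$ is skew-symmetric. The rest follows from $p_j^\top[e]_\times p_j'=\det(p_j,e,p_j')$.

(d) Suppose $Fe=Ge=0$ with $F,G\in N$ and $e$ all nonzero. By (a), $F^\top$ and $G^\top$ map onto the plane $e^\perp$. If $p_j'\neq e$, then $F^\top p_j$ and $G^\top p_j$ both annihilate $e$ and $p_j'$, so they are dependent. Thus the quadratic form $\det(F^\top x,G^\top x)$, computed in $e^\perp$, vanishes at six of the $p_j$ and hence identically. Two linear maps of rank two that are dependent at every point are proportional. The left kernel is symmetric.

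(e) By (a), the pencil has constant rank two. Its Kronecker form therefore has just two blocks, of sizes $a\times(a+1)$ and $(b+1)\times b$ with $a+b=2$. By (d), $a=b=1$. A pencil of skew-symmetric matrices has the same form, so $N=UWV$ for such a pencil $W$ and invertible matrices $U,V$. Thus $N=(UWU^\top)(U^{-\top}V)$, and a homography of $p'$ removes the second factor. Finally, $\det(p_j,e,p'_j)=0$ for all $e\in\ell$ forces $p_j=p_j'$ or $\overline{p_jp'_j}=\ell$.
\end{proof}

\section{$\Gp^{m,n}$: Five views suffice}\label{sec:views}

In this section we bound the number of views.

\begin{theorem}\label{thm:views}
If every set of at most five views of $\pp$ has a weak reconstruction, then so does $\pp$.
\end{theorem}

We begin with the most ambiguous case, in which every pair of views admits a net of solutions to the epipolar equations. Such pairs are related to cubic curves~\cite{CTV}, and they arise when the world points and centers lie on an elliptic quartic~\cite{HK}. In this case there is no obstruction at all.

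\begin{proposition}\label{prop:gale}
If $n\ge7$ and $\dim N^{ii'}=3$ for all $i\ne i'$, then $\pp$ has a weak reconstruction.
\end{proposition}

\begin{proof}
We may discard any image that matches another on all of $[n]$, and then assume $m\ge2$. Let $J=[7]$. By Lemma~\ref{lem:two}(b), $N^{ii'}_J=N^{ii'}$, and the Gale dual $g$ of the first image fits every image on $J$. This includes the first image itself, since $N^{11}_J$ contains all skew-symmetric matrices. Let $A_i$ be the corresponding cameras. If two centers coincided, those images would match on six indices, and hence everywhere by Lemma~\ref{lem:two}(c). So the centers are distinct.

The fundamental matrix of $A_i,A_{i'}$ lies in $N_J^{ii'}=N^{ii'}$. Thus, for each $j\in[n]$, the rays of $p_{1j},\dots,p_{mj}$ meet pairwise. By Remark~\ref{rem:distinct}, it suffices to show that they have a common point. If they do not, three of them form a triangle, say the rays $L_1,L_2,L_3$ of views $1,2,3$.

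Define a linear functional $\varphi_i$ on the quadratic forms $Q$ that vanish on $g$, as follows. If $c_i$ is not a point of $g$, put $\varphi_i(Q)=Q(c_i)$. If $c_i=g_k$, let $\varphi_i(Q)$ be the derivative of $Q$ at $c_i$ along the ray of $p_{ik}$. For the pair $A_i,A_{i'}$ and $k\in J$, the number $p_{ik}^\top Gp_{i'k}$ is a nonzero multiple of $Q_G(g_k)$ if $g_k$ is neither center, and of the corresponding derivative if it is a center. Therefore
\begin{equation}\label{eq:quadrics}
\{Q_G:G\in N^{ii'}\}=\ker\varphi_i\cap\ker\varphi_{i'} .
\end{equation}
This space has dimension two, so some $Q\ne0$ is annihilated by $\varphi_1,\varphi_2,\varphi_3$.

By \eqref{eq:quadrics}, we can write $Q(x)=(A_1x)^\top G_{2}A_2x=(A_1x)^\top G_{3}A_3x$ with $G_2\in N^{12}$ and $G_3\in N^{13}$. On $L_1$ we have $A_1x=\mu(x)p_{1j}$ for a nonzero linear form $\mu$. So the linear forms $p_{1j}^\top G_2A_2x$ and $p_{1j}^\top G_3A_3x$ coincide on $L_1$. The first vanishes at $L_1\cap L_2$ and the second at $L_1\cap L_3$. These points are distinct, so $Q$ vanishes on $L_1$. By symmetry it vanishes on $L_2$ and $L_3$, hence on their plane. Then $Q$ defines a union of two planes containing the seven points of $g$. This is impossible, since no four of them are coplanar.
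\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:views} for $n\le6$]
Only $n=6$ needs proof, and we use the linearization of~\cite{Quan,SZHT}. The space $\Cam(S,p_i)$ is defined by twelve linear equations in twelve unknowns. Their determinant $\Delta_i(S)$ is an $\mathrm{SL}_4$-invariant of degree two in each $q_j$. Such invariants have a basis indexed by the semistandard $4\times3$ tableaux in which each of $1,\dots,6$ occurs twice, and there are five of these. So we can choose at most five views whose $\Delta_i$ span all the others. Let $S$ fit these views.

We may assume that $S$ is not flat. Indeed, if $q_1,\dots,q_5$ are coplanar, the chosen images agree on $[5]$ after homographies, with common points $p_1,\dots,p_5$. They are then fitted by the scene $q_k=(p_k,z_k)$, $q_6=(0,1)$, which is not flat for general $z_k$. Now every $\Delta_i(S)$ vanishes, and $S$ fits every image by Lemma~\ref{lem:cam}.
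\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:views} for $n\ge7$]
Take a counterexample with $m$ minimal, so that $m\ge6$. By Proposition~\ref{prop:gale} we may assume that $N=N^{12}$ has dimension at most two. For $a=3,4,5,6$, choose a weak reconstruction $S_a$ of all views except $a$. It does not fit image $a$, so no two of these four scenes are projectively equivalent.

\smallskip
\emph{Coplanar points.} Let $P=[n]\setminus\{j,l\}$, and call $S_a$ \emph{$P$-planar} if its points indexed by $P$ are coplanar. Suppose that two of the $S_a$ are $P$-planar. Every image is fitted by one of them, and image $1$ by both. So we may normalize all images to agree on $P$. Lemma~\ref{lem:plane} then gives, for each $P$-planar $S_a$, a point $o_a$ with
\begin{equation}\label{eq:o}
o_a\in\ell_i\ \text{ for } i\ne a,\qquad o_a\notin\ell_a .
\end{equation}
Three such points would be linearly independent by \eqref{eq:o}, yet all would lie on $\ell_1$. Hence \emph{at most two of the $S_a$ are $P$-planar.}

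\smallskip
\emph{Case 1: $N$ contains finitely many singular matrices up to scale.} Then $c_1\ne c_2$ in each $S_a$. Otherwise images $1$ and $2$ would match on $n-1$ indices, and $N$ would contain a singular pencil by Lemma~\ref{lem:two}(c). So each $S_a$ gives a fundamental matrix in $N$. A matrix without a baseline index determines the scene, so it occurs at most once.

We claim that a matrix $F$ with a baseline index $b$ occurs at most twice. Suppose it occurs for $S_3,S_4,S_5$. In suitable coordinates these scenes share all points except $q_b$, which takes three distinct positions on the baseline. The $n-1$ shared points are not flat, since otherwise all three scenes would be $P$-planar for one $P$. By Lemma~\ref{lem:cam}, the camera $A_3$ is the same in $S_4$ and $S_5$. The ray of $p_{3b}$ therefore contains two points of the baseline, and hence all of it. So $S_3$ fits image $3$, a contradiction.

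If $\dim N\le1$, we have accounted for at most two scenes. If $\dim N=2$, then $\det$ is a nonzero binary cubic on $N$. A matrix $F$ with a baseline index $b$ is a multiple root, because the derivative of $\det$ at $F$ is a multiple of $G\mapsto p_{1b}^\top Gp_{2b}$, which vanishes on $N$. So we have accounted for at most three scenes. But there are four.

\smallskip
\emph{Case 2: $N$ is a pencil of singular matrices.} Normalize so that $N=\{[e]_\times:e\in\ell\}$, as in Lemma~\ref{lem:two}(e). Choose a set $P$ of $n-2$ indices $k$ with $p_{1k}\notin\ell$. If $c_1\ne c_2$ in $S_a$, we may take $A_1=(I\mid0)$ and $A_2=(I\mid e)$ with $e\in\ell$. Then $q_k=(p_{1k},0)$ for $k\in P$, so $S_a$ is $P$-planar. Hence at least two of the scenes, say $S_5$ and $S_6$, have $c_1=c_2$.

In any $S_a$ with $c_1=c_2$ we have $A_2=HA_1$. The homography $H$ fixes at least $n-3\ge4$ image points, so it is the identity. Images $1$ and $2$ are not equal, since $\dim N=2$. So they differ at exactly one index $j$, and $q_j=c_1$. Write $P=[n]\setminus\{j,l\}$.

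Let $i\in\{3,4\}$. We claim that image $i$ matches image $1$ outside $j$. This is clear if $c_i=c_1$ in $S_5$ or in $S_6$. Otherwise, both scenes give a fundamental matrix in $N^{1i}$ with right kernel $p_{ij}$, and these are proportional by Lemma~\ref{lem:two}(d). No index other than $j$ can be a baseline index, and $q_j=c_1$ in both scenes. So $S_5$ and $S_6$ are equivalent, a contradiction. This proves the claim.

By the claim, any $S_a$ with $q_j=c_1$ fits images $3$ and $4$. So $S_3$ and $S_4$ have $c_1\ne c_2$ and are $P$-planar, and \eqref{eq:o} applies. The claim also shows that $\ell_1,\ell_3,\ell_4$ all pass through $p_{1l}$. The point $o_3$ lies on $\ell_1$ and $\ell_4$, and differs from $p_{1l}$ because $o_3\notin\ell_3$. Hence $\ell_1=\ell_4$. But $o_4$ lies on $\ell_1$ and not on $\ell_4$.
\end{proof}

\section{$\Gp^{m,n}$: Nine points suffice}\label{sec:points}

We now bound the number of points.

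\begin{theorem}\label{thm:points}
Let $m\le5$ and $n\ge10$. Suppose that for each $j\in[n]$, the array obtained by deleting point $j$ has a weak reconstruction $T_j$. Then $\pp$ has a weak reconstruction.
\end{theorem}

\begin{proof}
Suppose that $\pp$ has none.

\smallskip
\emph{Step 1: two images with $\dim N\le2$ match on $n-2$ indices.} Suppose that images $1$ and $2$ violate this. Then $c_1\ne c_2$ in every $T_j$, so $T_j$ gives a fundamental matrix $F_j\in N_{[n]\setminus j}$. By Lemma~\ref{lem:two}(e), $N$ contains at most three singular matrices up to scale. Also $N\neq0$, since $N$ is cut out by at most nine of the $n$ equations.

Call $j$ \emph{essential} if $N_{[n]\setminus j}\ne N$. Deleting three essential indices would raise the dimension to at least four while leaving at least seven points. This contradicts Lemma~\ref{lem:two}(b). So at least eight indices are inessential, and two of them, $j$ and $k$, have $F_j=F_k$ up to scale.

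Choose coordinates so that $T_j$ and $T_k$ have the same cameras $A_1,A_2$. Their world points then coincide outside $\{j,k,b\}$, where $b$ is the baseline index if there is one. There are at least seven of these common points. If they are not flat, then $T_j$ and $T_k$ have the same cameras in every view, by Lemma~\ref{lem:cam}. Adding the point $q_j$ of $T_k$ to $T_j$ would then give a weak reconstruction of $\pp$, by Remark~\ref{rem:distinct}.

So some plane contains all the common points, with at most one exception $q_l$. The plane misses both centers and induces a homography $H$ from image $1$ to image $2$. It satisfies $Hp_{1r}=p_{2r}$ for all $r\notin\{j,k,l\}$. This includes $r=b$, where the two rays coincide. Since the images do not match on $n-2$ indices, $Hp_{1j}\ne p_{2j}$.

By Lemma~\ref{lem:two}(c), every matrix in $N$ is singular, so $\dim N=1$. We may therefore repeat the argument with any two inessential indices $j',k'\notin\{j,k,l\}$. It gives a homography $H'$ with $H'p_{1r}=p_{2r}$ for all but three $r$, and $H'p_{1j'}\ne p_{2j'}$. But $H$ and $H'$ coincide at $n-6\ge4$ points, so $H=H'$. This contradicts $Hp_{1j'}=p_{2j'}$.

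\smallskip
\emph{Step 2: after renumbering, every image matches image $1$ on $n-2$ indices.} By Proposition~\ref{prop:gale} we may assume $\dim N^{12}\le2$. By Step 1, we may normalize images $1$ and $2$ to agree on $n-2\ge8$ indices. They differ at some index $j$.

Suppose that image $3$ does not match image $1$ on $n-2$ indices. Then $\dim N^{13}=3$ by Step 1, and these two images match on at most five indices by Lemma~\ref{lem:two}(c). So images $2$ and $3$ match on at most seven, and $\dim N^{23}=3$ by Step 1. Each of these spaces is cut out by any seven indices, so $N^{13}=N^{23}$. For $F$ in this space, $Fp_{3j}$ annihilates both $p_{1j}$ and $p_{2j}$, so it lies in a fixed one-dimensional space. Hence two independent matrices have $Fp_{3j}=0$, contradicting Lemma~\ref{lem:two}(d).

\smallskip
\emph{Step 3: extending one of the $T_j$.} Normalize every image to agree with image $1$ outside two indices. Since $2(m-1)\le8<n$, there is an index $j$ at which all images agree. Consider $T_j$.

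If all its centers coincide, then $A_i=H_iA_1$, and $H_i$ fixes at least $n-4$ image points. So all cameras are proportional, and we may add a general point $q_j$ on the common ray.

Otherwise $c_i\ne c_1$ for some $i$. By Lemma~\ref{lem:two}(c), we may take $A_1=(I\mid0)$ and $A_i=(I\mid e)$. Then $q_k=(p_{1k},0)$ whenever $p_{1k}=p_{ik}\ne e$, which holds for at least $n-4\ge6$ indices $k\ne j$. Any image agrees with image $1$ on four of these. So every camera of $T_j$ has a scalar left $3\times3$ block, and we may add $q_j=(p_{1j},0)$.

In both cases we obtain a weak reconstruction of $\pp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ideal}]
Subarrays of a consistent array are consistent. Conversely, an inconsistent array has no weak reconstruction, by Proposition~\ref{prop:weak}. Choose a minimal subarray with no weak reconstruction. It has at least six points, so it is inconsistent by the same proposition. It has at most five views by Theorem~\ref{thm:views}, and then at most nine points by Theorem~\ref{thm:points}. Optimality is shown in the next section.

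For the corollary, $\mathfrak a$ and $I_\pp^{m,n}$ have the same zeros where $s\neq0$. The ideal $I_\pp^{m,n}$ is prime and does not contain $s$, so the Nullstellensatz gives the result.
\end{proof}

\section{$\Gp^{5,6}$ and $\Gp^{2,9}$: Both bounds are optimal}\label{sec:sharp}

The following examples work over both fields.

\begin{example}[Four views do not suffice]
Identify $K^3$ with $K^4/\langle\one\rangle$, where $\one=(1,1,1,1)$. Consider images $(e_1,e_2,e_3,e_4,u,v)$ and scenes $S_y=(e_1,e_2,e_3,e_4,\one,y)$ with $y$ general. A camera fitting the first four points is $\operatorname{diag}(a)$ modulo $\one$. It fits the last two if $a\in\langle\one,u\rangle$ and $a*y\in\langle\one,v\rangle$, where $*$ is the coordinatewise product. By Lemma~\ref{lem:cam}, $S_y$ fits the image exactly when
\[
G_y(u,v):=\det(y,\ y*u,\ \one,\ v)=\sum_{k<l}\pm\, y_ky_l\,(u_k-u_l)(v_r-v_t)
\]
vanishes, where $\{k,l,r,t\}=[4]$. The six bilinear forms on the right span the five-dimensional space $V$ of all bilinear forms vanishing at the four pairs $(e_k,e_k)$. The map $y\mapsto G_y$ identifies $V^*$ with the space of quadrics through $e_1,\dots,e_4,\one$.

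Evaluation at $(u,v)$ gives a map $\epsilon:\PP^2\times\PP^2\dashrightarrow\PP(V^*)$. It is the projection of the Segre fourfold from four general points. Five general points of that fourfold span a general $\PP^4$, which meets it in six points. So $\epsilon$ is generically finite, and hence dominant.

Fix a general $(u,v)$ over $K$. Then $\epsilon$ is a submersion there, and the quadric $\{y:G_y(u,v)=0\}$ is smooth. It contains $e_1$, so its $K$-points are Zariski dense. Choose five general $K$-points $y$ on it. Any four of the resulting $G_y$ span the hyperplane of $V$ defined by $\epsilon(u,v)$. Now perturb these points to general points $y_1,\dots,y_5$ of $\PP^3$. The $G_{y_a}$ become a basis of $V$, and the dual basis gives five points of $\PP(V^*)$ near $\epsilon(u,v)$. These equal $\epsilon(u_a,v_a)$ for five images in general position.

The scene $S_{y_a}$ fits all of these images except the $a$th, so any four are consistent. All five are not. Indeed, their evaluation functionals are independent, whereas those of five views of a general scene are dependent, and dependence passes to limits.
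\end{example}

\begin{example}[Eight points do not suffice]
Let $H_1,H_2,H_3$ be general $3\times3$ matrices. For $\{a,b,c\}=[3]$, let $X_c$ be the set of three eigenvectors of $H_a^{-1}H_b$. The first image consists of the nine points of $X_1\cup X_2\cup X_3$. In the second image, the point corresponding to $x\in X_c$ is $H_ax\sim H_bx$. Over $\RR$, choose the $H_a$ near general positive definite symmetric matrices, so that all these points are real.

General position of the first image is a Zariski open condition on the $H_a$, and we check that it is nonempty over $\CC$. Let $E$ be a smooth plane cubic with hyperplane class $M$, and let $L$ be a general divisor class of degree three. By~\cite[\S3]{Bea}, $E$ is defined by the determinant of a matrix $(H_1x\mid H_2x\mid H_3x)$ that has rank two along $E$ and whose kernel map $E\to\PP^2$ is given by $|L|$. After general column operations the $H_a$ are invertible, and $X_1,X_2,X_3$ are three general divisors in $|L|$. No three of their points add up to $M$, and no six add up to $2M$. So no three are collinear and no six lie on a conic. Inverting all the $H_a$ exchanges the two images, so the second is in general position too.

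The images match through $H_c$ outside $X_c$. After deleting a point of $X_c$, they match outside two indices. Two lines in $\PP^2$ always meet, so any eight point pairs are consistent by Lemma~\ref{lem:plane}.

If all nine were consistent, their nine epipolar equations would be dependent, giving a nonzero $F\in N$. By Lemma~\ref{lem:two}(c), both $FH_1$ and $FH_2$ are skew-symmetric. They have the same left kernel, so $F(H_2-\lambda H_1)=0$ for some $\lambda$. Since $F$ has rank two, $\lambda$ is a repeated eigenvalue of $H_1^{-1}H_2$, a contradiction.
\end{example}

\begin{remark}
Carlsson--Weinshall duality acts on sizes by $(m,n)\mapsto(n-4,m+4)$. It exchanges the sizes of these two examples and fixes $(5,9)$. It does not preserve general position, which is why the two bounds needed separate proofs.
\end{remark}

\section{Beyond general position}\label{sec:beyond}

We now drop the assumption of general position, and we allow other cameras. A \emph{complex camera model} is a constructible set $\mathcal A\subset\CC^r\times\CC^{\alpha\times\beta}$. The first factor holds parameters shared by all cameras. A reconstruction of an array of points $p_{ij}\in\PP^{\alpha-1}$ consists of a parameter $\kappa$, matrices $A_i$ with $(\kappa,A_i)\in\mathcal A$, and points $q_j\in\PP^{\beta-1}$ satisfying~\eqref{eq:rec}.

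Examples include complex Euclidean cameras, cameras with common unknown intrinsics, and the equations $A_iB_j\sim C_{ij}$ for matrices of any fixed sizes. We also allow the \emph{real projective model}, in which everything is real, $r=0$, and $\mathcal A$ is the set of $\alpha\times\beta$ matrices of full rank.

\begin{theorem}\label{thm:exact}
For each of these models there is a constant $h$ such that an arbitrary array has a reconstruction if and only if every subarray with at most $h$ views and $h$ points has one.
\end{theorem}

By quantifier elimination, a subarray of bounded size is tested by evaluating a fixed list of polynomials. This gives the following.

\begin{corollary}
Whether an $m\times n$ array of rational image points has a reconstruction by pinhole cameras, over $\RR$ or over $\CC$, can be decided in deterministic time polynomial in the size of the input.
\end{corollary}

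For the image variety itself we have the following extension of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:closure}
There is an absolute constant $h$ such that a complex array satisfying~\eqref{eq:star} lies on $\Gp^{m,n}$ if and only if every subarray with at most $h$ views and $h$ points is consistent.
\end{theorem}

Before the proofs, we show that \eqref{eq:star} cannot simply be omitted. So the reconstructible arrays obey an unconditional local-to-global principle, while their closure does not.

\begin{example}\label{ex:girth}
Fix $h$ and $o\in\PP^2$. There is a bipartite graph $B\subset[m]\times[n]$ of girth greater than $2h$ with $2|B|>11m+3n$~\cite{ES}. The arrays with $p_{ij}=o$ for $(i,j)\notin B$ form a variety of dimension $2|B|>\dim\Gp^{m,n}$, so a general one is inconsistent. On each $h\times h$ subarray, $B$ is a forest. We show that for a forest a dense set of these arrays is consistent, and hence all of them are.

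We seek distinct planes $\{\pi_i=0\}$, matrices $D_i$ that are invertible on $\ker\pi_i$, distinct points $q_j$, and vectors $r_j$. We require that $\pi_i(q_j)=0$ exactly for $(i,j)\in B$, and that $D_iq_j+\pi_i(r_j)o\sim p_{ij}$ for these pairs. The points $(o\pi_i+\varepsilon D_i)(q_j+\varepsilon r_j)$ then tend to $p_{ij}$ for all $i,j$.

Order the vertices so that each has at most one earlier neighbor, and make general choices when there is none. For a new view $i$ with earlier neighbor $j$, take a general plane through $q_j$ and solve for $D_i$. For a new point $j$ with earlier neighbor $i$, the points $q\in\ker\pi_i$ with $D_iq\in\langle o,p_{ij}\rangle$ form a line. For general $p_{ij}$, this line lies in none of the other planes. Take $q_j$ general on it and solve for $r_j$.
\end{example}

Both proofs use a Helly property of constructible sets. Over $\CC$ it is the well-known failure of Keisler's finite cover property~\cite{Kei}. Appendix~\ref{sec:app} contains a proof for both fields. We say that subsets of $K^k$ have \emph{bounded complexity} if each is a Boolean combination of the zero sets of $\sigma$ polynomials of degree at most $d$, with $k,d,\sigma$ bounded.

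\begin{lemma}\label{lem:helly}
If finitely many such sets have empty intersection, then so do some $h(k,d,\sigma)$ of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\pp$ has no reconstruction. We construct subarrays $I_t\times J_t$, of size bounded in terms of $t$ and the model, such that in every reconstruction of $I_t\times J_t$ the subspace
\[
\bigcap_{i\in I_t}\ker\big({\textstyle\bigwedge^2}A_i\big)\subset{\textstyle\bigwedge^2}K^\beta
\]
has codimension at least $t$. For $t>\binom\beta2$ the subarray then has no reconstruction, as required. Start with $I_0=J_0=\emptyset$.

Given $I_t\times J_t$, let $\theta=(\kappa,(A_i)_{i\in I_t})$ range over its affine space. For $i\in[m]$ and $j\in[n]$, put
\begin{align*}
W_j(\theta)&=\{q\in K^\beta: A_{i'}q\in p_{i'j}\text{ for all }i'\in I_t\},\\
Z_{ij}(\theta)&=\{A:(\kappa,A)\in\mathcal A,\ A\,W_j(\theta)=p_{ij}\},
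\end{align*}
where the last equality is an equality of subspaces of $K^\alpha$. The sets $Z_{ij}(\theta)$ have bounded complexity. Let $w$ be the constant that Lemma~\ref{lem:helly} gives for them. For $i\in[m]$ and $|J|\le w$, put
\[
E_{i,J}=\Big\{\theta:\bigcap_{j\in J}Z_{ij}(\theta)\ne\emptyset\Big\}.
\]
Over $\CC$ these sets have bounded complexity by Chevalley's theorem. In the real projective model, the complex intersection is an open subset of a linear space defined over $\RR$, so it is nonempty exactly when it has a real point. Thus the real $E_{i,J}$ is the real locus of the complex one, and again has bounded complexity.

No $\theta$ lies in all the $E_{i,J}$. Otherwise we could choose $B_i\in\bigcap_{j\in[n]}Z_{ij}(\theta)$ for every $i$. These matrices, together with general points $q_j\in W_j(\theta)$, would reconstruct $\pp$. By Lemma~\ref{lem:helly}, a bounded number of the $E_{i,J}$ already have empty intersection. Add their views and points to $I_t\times J_t$ to obtain $I_{t+1}\times J_{t+1}$.

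Take a reconstruction of this subarray, and let $\theta$ be its restriction to $I_t$. For some added $i$ and $j$ we have $A_i\notin Z_{ij}(\theta)$. Since $q_j\in W_j(\theta)$ and $A_iq_j\sim p_{ij}$, there is $q\in W_j(\theta)$ with $A_iq\notin p_{ij}$. Then $q\wedge q_j$ is annihilated by $\bigwedge^2A_{i'}$ for every $i'\in I_t$, but not by $\bigwedge^2A_i$. So the codimension has increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
We first bound the number of views, keeping all $n$ points. We then bound the number of points for a fixed number of views.

\smallskip
\emph{Views.} Condition \eqref{eq:star} passes to subsets of the views, so by Proposition~\ref{prop:weak} we may work with weak reconstructions. Suppose that every set of at most $h_0$ views has one, where $h_0$ is a large constant. If $n\le7$, apply Lemma~\ref{lem:helly} to the sets of scenes that fit each image.

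Let $n\ge8$. The fixed points of a nontrivial homography lie in the union of a line and a point. By \eqref{eq:star}, a homography that fixes $n-3\ge n/2+1$ points of an image is the identity.

Suppose first that every two images match on $n-1$ indices. Normalize each image to agree with image $1$ outside one index. If two images differed from image $1$ at different indices, a homography matching them on $n-1$ indices would be nontrivial and would fix $n-3$ points. So all images agree outside a single index $j$. Take $A_i=(I\mid0)$, $q_j=(0,1)$, and $q_k=(p_{1k},0)$ for $k\ne j$.

Otherwise, say images $1$ and $2$ do not match on $n-1$ indices. Then $c_1\neq c_2$ in every weak reconstruction. Let $\theta=(A_1,A_2,x)$ consist of two cameras with distinct centers and a point $x$ on their baseline. Define $q_j(\theta)$ to be the intersection of the rays of $p_{1j}$ and $p_{2j}$ if this is one point, and to be $x$ if the rays coincide. For $i\in[m]$ and $|J|\le12$, let $E_{i,J}$ be the set of $\theta$ such that the $q_j(\theta)$, $j\in J$, are defined and some camera $A$ has $Aq_j(\theta)\in p_{ij}$ for all $j\in J$.

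These sets have bounded complexity. Any $h_0-2$ of them meet, because the views involved have a weak reconstruction together with views $1$ and $2$, and there is at most one baseline index. By Lemma~\ref{lem:helly}, some $\theta$ lies in all of them. For each $i$, the linear conditions $Aq_j(\theta)\in p_{ij}$ on $A\in\CC^{3\times4}$ follow from those with $j$ in some set of at most twelve indices. Hence $(q_j(\theta))$ gives a weak reconstruction of $\pp$, by Remark~\ref{rem:distinct}.

\smallskip
\emph{Points.} Fix $m$. For general cameras, the multiview varieties, that is, the closed images of $\PP^3\dashrightarrow(\PP^2)^m$, form a flat family. Let $\mathcal H$ be its closure in the Hilbert scheme, and let $\mathcal X\to\mathcal H$ be the universal family. The $n$-fold fiber power of $\mathcal X$ is projective and flat over $\mathcal H$, so each of its components dominates $\mathcal H$. Its image in $(\PP^2)^{mn}$ is therefore $\Gp^{m,n}$. In other words, $\pp$ is consistent exactly when one fiber of $\mathcal X$ contains all its columns.

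All fibers are cut out by forms of one multidegree, depending only on $m$. Choose columns of $\pp$ whose evaluation functionals on these forms are a basis for the span of those of all columns. Their number is bounded in terms of $m$, and a fiber that contains them contains every column. Applying this for $m\le h_0$ completes the proof.
\end{proof}

\section{Open Problems and New Directions}

\subsection{Algebra}
\begin{enumerate}
\item Can the radical be omitted in Corollary~\ref{cor:ideal}?
\item Is there a short list of determinantal equations that cuts out $\Gp^{5,9}$ in general position? By Theorem~\ref{thm:main}, it would serve for all $m$ and $n$.
\end{enumerate}

\subsection{Geometry}
\begin{enumerate}
\item Do five views and nine points still suffice under the weaker hypothesis~\eqref{eq:star}?
\item What are the best constants in Theorem~\ref{thm:exact} for pinhole cameras?
\end{enumerate}

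\subsection{Generalizations}
\begin{enumerate}
\item Real Euclidean cameras, and the requirement that points lie in front of the cameras, both introduce inequalities. Lemma~\ref{lem:helly} fails for sets defined by inequalities. Which of our results survive?
\item What replaces $(5,9)$ for Euclidean cameras, and for projections in other dimensions?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ADLT} S. Agarwal, T. Duff, M. Lieblich, and R. R. Thomas, \emph{An atlas for the pinhole camera}, Found. Comput. Math. \textbf{24} (2024).
\bibitem{ALST} S. Agarwal, H.-L. Lee, B. Sturmfels, and R. R. Thomas, \emph{On the existence of epipolar matrices}, Int. J. Comput. Vis. \textbf{121} (2017).
\bibitem{ADK} C. Alstad, T. Duff, and M. Katzman, \emph{Segre-determinantal loci and the image variety for three flatland cameras}, arXiv:2606.31965.
\bibitem{Bea} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000).
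\bibitem{Bra} M. Br{\aa}telund, \emph{A classification of critical configurations for any number of projective views}, arXiv:2401.03450.
\bibitem{BR} M. Br{\aa}telund and F. Rydell, \emph{Compatibility of fundamental matrices for complete viewing graphs}, Proc. ICCV, 2023.
\bibitem{BGHT} B. Bukh, X. Goaoc, A. Hubard, and M. Trager, \emph{Consistent sets of lines with no colorful incidence}, arXiv:1803.06267.
\bibitem{CW} S. Carlsson and D. Weinshall, \emph{Dual computation of projective shape and camera positions from multiple images}, Int. J. Comput. Vis. \textbf{27} (1998).
\bibitem{CTV} E. Connelly, R. R. Thomas, and C. Vinzant, \emph{The geometry of rank drop in a class of face-splitting matrix products: Part II}, Adv. Geom. \textbf{24} (2024).
\bibitem{DEFM} J. Draisma, R. H. Eggermont, A. Farooq, and L. Meier, \emph{Image closure of symmetric wide-matrix varieties}, arXiv:2212.12458.
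\bibitem{ES} P. Erd\H{o}s and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963).
\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002).
\bibitem{Gan} F. R. Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.
\bibitem{HK} R. Hartley and F. Kahl, \emph{Critical configurations for projective reconstruction from multiple views}, Int. J. Comput. Vis. \textbf{71} (2007).
\bibitem{HZ} R. Hartley and A. Zisserman, \emph{Multiple view geometry in computer vision}, 2nd ed., Cambridge University Press, 2004.
\bibitem{Kei} H. J. Keisler, \emph{Ultraproducts which are not saturated}, J. Symbolic Logic \textbf{32} (1967).
\bibitem{Lee} H.-L. Lee, \emph{On the existence of a projective reconstruction}, arXiv:1608.05518.
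\bibitem{Men} K. Menger, \emph{New foundation of Euclidean geometry}, Amer. J. Math. \textbf{53} (1931).
\bibitem{Quan} L. Quan, \emph{Invariants of six points and projective reconstruction from three uncalibrated images}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{17} (1995).
\bibitem{RC} C. Rother and S. Carlsson, \emph{Linear multi view reconstruction and camera recovery using a reference plane}, Int. J. Comput. Vis. \textbf{49} (2002).
\bibitem{SZHT} F. Schaffalitzky, A. Zisserman, R. I. Hartley, and P. H. S. Torr, \emph{A six point solution for structure and motion}, Proc. ECCV, 2000.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:helly}}\label{sec:app}

Let $\mathcal P$ be the space of polynomials of degree at most $d$ on $K^k$. For a subspace $V\subset\mathcal P$, its zero set $Z(V)\subset K^k$ has at most $b=b(k,d)$ irreducible components in the Zariski topology. Over $\CC$ this follows from B\'ezout's inequality. Over $\RR$, cylindrical decomposition writes $Z(V)$ as a union of boundedly many connected analytic cells, and each cell has irreducible Zariski closure.

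Fix a finite family as in the lemma, with empty intersection. We show by induction on $c$ that if $V$ has codimension at most $c$, then $Z(V)$ misses the intersection of at most $h_c$ members, where
\[
h_0=0,\qquad h_c=b\,(1+\sigma h_{c-1}).
\]
For $c=0$ the set $Z(V)$ is empty.

Let $Y$ be an irreducible component of $Z(V)$. For a member $E$, remove from $Y$ the zeros of those defining polynomials of $E$ that do not vanish identically on $Y$. This leaves a nonempty open subset $Y_E$, which is either contained in $E$ or disjoint from it. The finitely many $Y_E$ have a common point, while the members do not. So some $E$ is disjoint from $Y_E$. Then $E\cap Y$ is covered by at most $\sigma$ sets $Z(V+Kf)$ with $f\notin V$, and the induction hypothesis applies to each of them. Doing this for every component proves the claim. Taking $V=0$ gives the lemma. \qed

\end{document}
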